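\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tc}{t_{\mathrm c}}
\newcommand{\Ha}{H^{\mathrm a}_\eps}
\DeclareMathOperator{\tRe}{Re}
\DeclareMathOperator{\tIm}{Im}

\begin{document}

\title{\bf Superadiabatic coupling terms:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For two-level systems whose adiabatic coupling is a conjugate pair of
simple poles, Betz and Teufel computed the exponentially small coupling
that remains in the optimal superadiabatic basis. We give a short,
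self-contained proof of their theorem, with slightly smaller error terms
and with two slips in the statement corrected. The basis is written in
closed form in terms of the iterates of one linear operator. In a weighted
version of a norm used by Hagedorn and Joye, this operator is a bounded
perturbation of $-\partial_t^2$, and the large order asymptotics reduce to
two scalar inequalities.
\end{abstract}

\section{Introduction and main result}

A quantum system that is driven slowly and analytically makes only
exponentially small transitions between separated energy levels. In the
basis of instantaneous eigenvectors these transitions are hidden, at
finite times, by much larger transient terms. To watch them take place one
needs a basis in which the coupling of the levels is itself exponentially
small, and one needs to know that coupling to leading order.

We study this question for the equation
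$(\I\eps\partial_t-H(t))\psi(t)=0$ as $\eps\to0$, where
\begin{equation}\label{H}
H(t)=\frac12\begin{pmatrix}\cos\theta(t)&\sin\theta(t)\\
\sin\theta(t)&-\cos\theta(t)\end{pmatrix},\qquad
\theta(t)=2\gamma\arctan\frac{t}{\tc},
\end{equation}
with fixed $\gamma\in\R$ and $\tc>0$. The {\em adiabatic representation} is
given by $U_0(\I\eps\partial_t-H)U_0^*=\I\eps\partial_t-\Ha$ with
\begin{equation}\label{U0}
U_0=\begin{pmatrix}\cos(\theta/2)&\sin(\theta/2)\\
-\sin(\theta/2)&\cos(\theta/2)\end{pmatrix},\qquad
\Ha=\frac12\begin{pmatrix}1&\I\eps\theta'\\-\I\eps\theta'&-1\end{pmatrix}.
\end{equation}
Here the coupling is of order $\eps$. In the $n^{\rm th}$
{\em superadiabatic representation} it is of order $\eps^{n+1}$, and it
becomes exponentially small for a suitable $n$ of order $1/\eps$, see
\cite{Ne,JoPf}. Berry \cite{Be} and Berry and Lim \cite{BeLi} predicted
that, for the best choice of $n$, the transition amplitude follows an
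error function in time. Hagedorn and Joye \cite{HaJo} proved this for
$\gamma=\frac12$. Betz and Teufel \cite{BeTe1} then determined the optimal
coupling for all $\gamma$, and derived Berry's law from it by first order
perturbation theory. Our purpose is to give a simpler proof of their main
theorem. Define $\sigma_\eps\in[0,2)$ by requiring that
\begin{equation}\label{ndef}
n_\eps=\frac{\tc}{\eps}-1+\sigma_\eps
\end{equation}
be an even integer. Throughout, the constants $C$ and those implied by
$\Or$ depend only on $\gamma$ and $\tc$, unless stated otherwise.

\begin{theorem}\label{main}
There is $\eps_0>0$ such that for every $\eps\in(0,\eps_0]$ there are
unitary matrices $U_\eps(t)$, smooth in $t\in\R$, with
\begin{equation}\label{Hop}
U_\eps(t)\big(\I\eps\partial_t-H(t)\big)U_\eps^*(t)=\I\eps\partial_t-
\begin{pmatrix}\rho_\eps(t)&c_\eps(t)\\
\overline c_\eps(t)&-\rho_\eps(t)\end{pmatrix}
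\end{equation}
and
\begin{equation}\label{Urho}
\|U_\eps(t)-U_0(t)\|=\Or\Big(\frac{\eps}{1+t^2}\Big),\qquad
\rho_\eps(t)=\frac12+\Or\Big(\frac{\eps^2}{1+t^2}\Big).
\end{equation}
The coupling is
\begin{equation}\label{coupling}
c_\eps(t)=2\I\sqrt{\frac{2\eps}{\pi\tc}}\,
\sin\Big(\frac{\pi\gamma}{2}\Big)\,
\e^{-\frac{\tc}{\eps}}\,\e^{-\frac{t^2}{2\eps\tc}}
\cos\Big(\frac t\eps-\frac{t^3}{3\eps\tc^2}+\frac{\sigma_\eps t}{\tc}\Big)
+\Or\big(\phi(\eps,t)\big),
\end{equation}
where
\begin{equation}\label{phi}
\phi(\eps,t)=\begin{cases}
\eps^{3/2}\,|\ln\eps|\,
\exp\Big(-\dfrac{\tc}{\eps}\Big(1+\dfrac{t^2}{4\tc^2}\Big)\Big)
&\text{if }|t|<\tc,\\[3mm]
\dfrac{\sqrt\eps}{1+t^2}\,
\exp\Big(-\dfrac{\tc}{\eps}\Big(1+\dfrac{\ln2}{2}\Big)\Big)
&\text{if }|t|\ge\tc.
\end{cases}
\end{equation}
\end{theorem}

\begin{remark}
In \cite[Theorem~1]{BeTe1} the factor $\eps^{3/2}|\ln\eps|$ is replaced by
$\eps^\alpha$ with arbitrary $\alpha<\frac32$, and the factor $\sqrt\eps$
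in the second line of \eqref{phi} is absent. So \eqref{phi} implies the
error bounds given there. The basis is also the same, see
Remark~\ref{same}.
\end{remark}

\begin{remark}\label{slips}
Two details of the statement in the April 2004 version of \cite{BeTe1}
need to be corrected. First, the bound on $U_\eps-U_0$ is printed there
with $\eps^2$ in place of $\eps$. The proof given there yields $\eps$, and
this is also the order stated in the sequel \cite{BeTe2}. Second, the
lower row of $U_0$ is printed with the opposite sign. That convention
reverses the sign of the coupling, and the formulas for $\Ha$ and $c_\eps$
in \cite{BeTe1} belong to the convention \eqref{U0}. We show in Section~6
that neither correction can be avoided.
\end{remark}

The proof is organized as follows. In Section~2 we write down a matrix
that commutes with $\I\eps\partial_t-\Ha$ up to a single term, which is an
iterate of a scalar linear operator $L$. In Section~3 we diagonalize this
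matrix and obtain exact formulas for $c_\eps$ and $\rho_\eps$. The iterates
of $L$ are estimated in Section~4, and Section~5 concludes by setting
$n=n_\eps$. Beyond calculus, we use only Stirling's formula and Euler's
product for the sine.

Several ingredients come from earlier work. The linear recursion (in
differentiated form), the sine product for its leading coefficient, and
the idea of reading off the coupling from a commutator are due to Betz and
Teufel \cite{BeTe1}. The $\ell^1$-norm of partial fraction coefficients is
taken from Hagedorn and Joye \cite[Section~3]{HaJo}, and so is the
two-stage estimate, first of a whole term and then of what is left when
its highest poles are removed. They apply it to a nonlinear recursion with
$\gamma=\frac12$, and identify the limiting constant through the known
scattering amplitude \cite{Jo}. The use of Bloch vectors \cite{FVH} and of
eigenvectors of dynamical invariants \cite{LeRi} is classical. The sequel
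\cite{BeTe2} covers much more general $\theta$, but it builds on the
results of \cite{BeTe1}.

The simplification has two sources. The first is that we never ask for an
approximate projection. A traceless hermitian $2\times2$ matrix can be
diagonalized explicitly whatever its norm, and so the nonlinear recursion
and the analysis of the projection defect in \cite[Sections~2--3]{BeTe1}
are not needed. The second is that $L+\partial_t^2$ is a bounded operator,
as one integration by parts shows. This replaces the derivation and the
analysis of the doubly indexed recursion in \cite[Section~4]{BeTe1}: only
the leading coefficient is ever computed. A geometric weight in the norm,
related to the one in \cite[Proposition~6]{BeTe1}, yields the time
dependence in both lines of \eqref{phi}.

The substitution $(t,\eps)\mapsto(t/\tc,\eps/\tc)$ reduces
Theorem~\ref{main} to the case $\tc=1$, which we assume from now on. We
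write
\[
u(t)=\frac1{1+t^2},\qquad\text{so that}\qquad\theta'=2\gamma u .
\]

\section{Superadiabatic Bloch vectors}

Define linear operators $J$ and $L$, and real functions $x_k$ for odd
$k\ge1$, by
\[
Jg(t)=\int_{-\infty}^t\theta'(s)g'(s)\,\D s,\qquad Lg=-g''-\theta'Jg,
\qquad x_1=\theta',\quad x_{k+2}=Lx_k .
\]
For $m\ge1$ we have $Ju^m=\frac{2\gamma m}{m+1}u^{m+1}$. From $u'=-2tu^2$
and $t^2u=1-u$ we then get
\[
Lu^m=4m(m+1)\Big(1-\frac{\gamma^2}{(m+1)^2}\Big)u^{m+2}-2m(2m+1)\,u^{m+1}.
\]
Hence $x_k$ is a polynomial in $u$ without constant term, and
\begin{equation}\label{top}
x_k=2^{k-1}(k-1)!\,a_k\,u^k+\text{lower powers of }u,\qquad
a_k=2\gamma\prod_{j=1}^{(k-1)/2}\Big(1-\frac{\gamma^2}{4j^2}\Big).
\end{equation}
By Euler's product formula,
\begin{equation}\label{euler}
a_k=\frac4\pi\sin\Big(\frac{\pi\gamma}2\Big)+\Or(1/k).
\end{equation}
For an even integer $n\ge2$ put
\[
x=\sum_{k<n,\ k\text{ odd}}\eps^kx_k,\qquad y=1-\eps Jx,\qquad
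w=\I x-\eps x',\qquad P=\begin{pmatrix}y&w\\\overline w&-y\end{pmatrix}.
\]

\begin{proposition}\label{bloch}
We have
\begin{equation}\label{defect}
[\I\eps\partial_t-\Ha,P]=\I\eps^{n+1}x_{n+1}
\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{equation}
\end{proposition}

\begin{proof}
The left hand side equals $\I\eps P'-[\Ha,P]$. It is traceless and
anti-hermitian, so it is determined by its first row. The diagonal entry
of that row is $\I\eps(y'-\theta'\tRe w)=0$. The other entry is
\[
\I\eps w'-w+\I\eps\theta'y=\I\,(\eps\theta'+\eps^2Lx-x),
\]
which telescopes to $\I\eps^{n+1}x_{n+1}$.
\end{proof}

\section{The unitary in closed form}

Suppose that $y>0$ on $\R$; for $n=n_\eps$ this is verified in Section~5.
Then
\[
\lambda=\sqrt{y^2+|w|^2},\qquad b=\frac{w}{\lambda+y},\qquad
W=\frac1{\sqrt{1+|b|^2}}\begin{pmatrix}1&b\\-\overline b&1\end{pmatrix}
\]
are smooth in $t$, and $W$ is unitary with determinant one.

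\begin{proposition}\label{unitary}
The matrix $U_\eps=WU_0$ satisfies \eqref{Hop} with
\begin{equation}\label{exact}
c_\eps=\frac{\I\eps^{n+1}x_{n+1}}{2\lambda}\,\frac{1-b^2}{1+|b|^2},\qquad
\rho_\eps=\frac12+\frac{\eps\theta'}2\tIm b+\tRe(c_\eps\overline b).
\end{equation}
\end{proposition}

\begin{proof}
The transformed Hamiltonian $H_\eps=W\Ha W^*+\I\eps W'W^*$ is hermitian
and traceless, so it has the form shown in \eqref{Hop}. Let
$Z=\mathrm{diag}(1,-1)$. The identities $y+b\overline w=\lambda$ and
$w-by=\lambda b$ say that $WP=\lambda ZW$. Conjugating \eqref{defect} by
$W$ therefore gives
\[
[\I\eps\partial_t-H_\eps,\lambda Z]=\I\eps^{n+1}x_{n+1}\,
W\begin{pmatrix}0&1\\1&0\end{pmatrix}W^* .
\]
The $(1,2)$ entry is $2\lambda c_\eps$ on the left and
$\I\eps^{n+1}x_{n+1}(1-b^2)/(1+|b|^2)$ on the right, which proves the first
formula. The $(1,1)$ entry of $H_\eps W=W\Ha+\I\eps W'$, divided by the
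positive number $W_{11}$, reads
\[
\rho_\eps-c_\eps\overline b
=\frac12-\frac{\I\eps\theta'}2\,b+\I\eps\frac{W_{11}'}{W_{11}}.
\]
Its real part is the second formula.
\end{proof}

\begin{remark}\label{same}
Although the proof does not need it, we note that this is the basis of
\cite{BeTe1}. The matrix $\Pi=\frac12U_0^*(\id+P)U_0$ is a polynomial of
degree at most $n$ in $\eps$, whose constant term is the upper spectral
projection of $H$. We have $\Pi^2-\Pi=\frac14(\lambda^2-1)\,\id$, where
$(\lambda^2)'=-2\eps^{n+1}x_{n+1}x'$ and $\lambda(-\infty)=1$. Thus, for
fixed $n$, both $\Pi^2-\Pi$ and $[\I\eps\partial_t-H,\Pi]$ are
$\Or(\eps^{n+1})$. These properties characterize the $n^{\rm th}$
superadiabatic projection \cite[Proposition~1]{BeTe1}. Since $W$ has a
positive diagonal, the unitary constructed there is $ZU_\eps$.
\end{remark}

\section{Estimating the recursion: a bounded perturbation}

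Let $f(t)=(1-\I t)^{-1}$ and $\overline f(t)=(1+\I t)^{-1}$. Then
\begin{equation}\label{f}
f'=\I f^2,\qquad u=f\overline f=\tfrac12(f+\overline f).
\end{equation}
Let $\A_k$ be the space of rational functions that vanish at infinity and
have no poles other than poles of order at most $k$ at $\pm\I$. Each
$g\in\A_k$ has a unique partial fraction expansion, and we use it to
define a norm that does not depend on $k$:
\[
g=\sum_{m=1}^k\big(p_mf^m+q_m\overline f^{\,m}\big),\qquad
\|g\|=\sum_{m=1}^k\big(|p_m|+|q_m|\big)\,r^m,\qquad r=\frac1{\sqrt2}.
\]
The weight $r$ is the value of $|f|$ at $t=\pm1$, where the two regimes of
\eqref{phi} meet.

\begin{lemma}\label{norm}
Let $g\in\A_k$.
\begin{enumerate}
\item[\rm(a)] $r\|g\|\le\|g'\|\le kr\|g\|$.
\item[\rm(b)] If $g$ is a polynomial in $u$, then
$\|Jg\|+\|\theta'Jg\|\le C\|g\|$, with $C$ independent of $k$.
\item[\rm(c)] If $k\ge2$ and $t^2g(t)$ is bounded on $\R$, then for all
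real $t$
\[
|g(t)|\le r^{-k}\|g\|\;u(t)\,\max\{|f(t)|,r\}^{k-2}\le r^{-k}\|g\|\,u(t).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This follows from $(f^m)'=\I mf^{m+1}$ and its complex conjugate.

(b) By \eqref{f},
$f\overline f^{\,m}=\frac12(\overline f^{\,m}+f\overline f^{\,m-1})$.
Starting from $\|f\|\le2$, induction on $m$ gives
$\|f\overline f^{\,m}\|\le\frac12r^m+r^{m-1}\le2r^m$. Also
$\|f\cdot f^m\|=r^{m+1}$. Hence multiplication by $f$ has norm at most $2$,
and by symmetry so has multiplication by $\overline f$. Consequently
multiplication by $\theta'=\gamma(f+\overline f)$ and by
$\theta''=\I\gamma(f^2-\overline f^{\,2})$ is bounded. Now $Jg-\theta'g$
lies in $\A_{k+1}$, by the formula for $Ju^m$, and its derivative is
$-\theta''g$. So (a) yields
\[
\|Jg\|\le\|\theta'g\|+r^{-1}\|\theta''g\|\le C\|g\|,
\]
and the bound on $\theta'Jg$ follows.

(c) Put $M=r^{-2}u\max\{|f|/r,1\}^{k-2}$. Then $|f|^m\le r^mM$ for
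$2\le m\le k$. The decay of $g$ forces $p_1=q_1$, so the terms with $m=1$
add up to $2p_1u$, of modulus at most $(|p_1|+|q_1|)\,rM$. Thus
$|g|\le\|g\|M$, which is the first inequality. The second holds because
$|f|\le1$.
\end{proof}

By \eqref{top} and \eqref{f}, separating the poles of order $k$ gives
\begin{equation}\label{split}
x_k=(k-1)!\,a_k\tRe(f^k)+R_k\qquad\text{with}\quad R_k\in\A_{k-1}.
\end{equation}

\begin{proposition}\label{growth}
For odd $k$ we have
\[
\|x_k\|\le C\,(k-1)!\,r^k\quad(k\ge1),\qquad
\|R_k\|\le C\,(k-2)!\,r^k\ln k\quad(k\ge3).
\]
\end{proposition}

\begin{proof}
Applying Lemma~\ref{norm}(a) and (b) to $x_{k+2}=-x_k''-\theta'Jx_k$, we
find
\[
\|x_{k+2}\|\le k(k+1)\,r^2\Big(1+\frac C{k^2}\Big)\|x_k\|.
\]
Since $\prod_k(1+C/k^2)$ converges, the first bound follows.

Next, $R_{k+2}$ is obtained from
\[
x_{k+2}=(k+1)!\,a_k\tRe(f^{k+2})-R_k''-\theta'Jx_k
\]
by deleting the multiples of $f^{k+2}$ and $\overline f^{\,k+2}$. This
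removes the first summand and does not increase the norms of the other
two. As $R_k\in\A_{k-1}$, we get
$\|R_{k+2}\|\le(k-1)k\,r^2\|R_k\|+C\|x_k\|$. With the first bound, this
gives for $k\ge3$
\[
\frac{\|R_{k+2}\|}{k!\,r^{k+2}}\le\frac{\|R_k\|}{(k-2)!\,r^k}+\frac Ck .
\]
Summation over $k$ proves the second bound.
\end{proof}

\section{Truncation at the optimal order}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $n=n_\eps$ and $N=n+1=1/\eps+\sigma_\eps$. We first estimate the
unitary. The functions $x_k$, $x_k'$ and $Jx_k$ lie in $\A_{k+1}$ and decay
at least like $t^{-2}$. By Lemma~\ref{norm} and Proposition~\ref{growth},
\begin{equation}\label{pointwise}
|x_k|+k^{-1}|x_k'|+|Jx_k|\le C\,(k-1)!\,u .
\end{equation}
For $k\le n-1$ we have $\eps k<1$, so the numbers $\eps^k(k-1)!$ decrease
in this range. Therefore
\[
|w|+|y-1|\le Cu\sum_{k=1}^{n-1}\eps^k(k-1)!
\le Cu\,\big(\eps+(n-2)\eps^2\big)\le2C\eps u .
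\]
For small $\eps$ it follows that $y>0$, so Proposition~\ref{unitary}
applies, and that $\lambda-1$, $b$ and $W-\id$ are $\Or(\eps u)$. This
proves \eqref{Hop} and the first part of \eqref{Urho}.

Since $(\eps N)^N=(1+\eps\sigma_\eps)^N=\e^{\sigma_\eps}(1+\Or(\eps))$,
Stirling's formula gives
$\eps^N(N-1)!=\sqrt{2\pi\eps}\,\e^{-1/\eps}(1+\Or(\eps))$. So by
\eqref{exact},
\begin{equation}\label{cN}
c_\eps=\I\sqrt{\frac{\pi\eps}2}\;\e^{-1/\eps}\,\frac{x_N}{(N-1)!}\,
\big(1+\Or(\eps)\big).
\end{equation}
In particular $c_\eps=\Or(\eps)$ by \eqref{pointwise}, and \eqref{exact}
yields the second part of \eqref{Urho}. It remains to prove
\eqref{coupling}.

If $|t|\ge1$, then $|f|\le r$, and Lemma~\ref{norm}(c) with
Proposition~\ref{growth} gives
\[
\frac{|x_N|}{(N-1)!}\le Cu\,r^{N-2}\le2Cu\,\e^{-(\ln2)/(2\eps)} .
\]
Thus $c_\eps=\Or(\phi)$. The explicit term in \eqref{coupling} is
$\Or(\phi)$ as well, because for $\eps\le1$
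\[
\e^{-t^2/(2\eps)}\le\e^{-1/(2\eps)}\,\e^{-(t^2-1)/2}
\le Cu\,\e^{-(\ln2)/(2\eps)} .
\]

If $|t|<1$, then $|f|>r$, and Lemma~\ref{norm}(c) gives
$|R_N|\le r^{-N}\|R_N\|\,|f|^N$. From \eqref{split}, \eqref{euler} and
Proposition~\ref{growth} we conclude that
\begin{equation}\label{xN}
\frac{x_N}{(N-1)!}=\frac4\pi\sin\Big(\frac{\pi\gamma}2\Big)\tRe(f^N)
+\Or\big(\eps\,|\ln\eps|\,|f|^N\big).
\end{equation}
We compare $f^N=\e^A$ with $\e^B$, where
\[
A=N\Big(-\frac12\ln(1+t^2)+\I\arctan t\Big),\qquad
B=-\frac{t^2}{2\eps}
+\I\Big(\frac t\eps-\frac{t^3}{3\eps}+\sigma_\eps t\Big).
\]
Put $s=t^2/\eps$. Taylor's formula gives
$|A-B|\le C(t^2+t^4/\eps)=C\eps(s+s^2)$. Since
$\ln(1+t^2)\ge t^2\ln2\ge\frac23t^2$, both $A$ and $B$ have real part at
most $-s/3$. Hence
\[
|f|^N\le\e^{-s/3},\qquad
|f^N-\e^B|\le|A-B|\,\e^{-s/3}\le C\eps\,\e^{-s/4}.
\]
Inserting these estimates into \eqref{xN}, and the result into \eqref{cN},
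gives \eqref{coupling}.
\end{proof}

\section{The two corrections to the original statement}

This section justifies Remark~\ref{slips} and is not part of the proof of
Theorem~\ref{main}. Let two unitary families $U$ and $\widetilde U$ lead to
Hamiltonians of the form \eqref{Hop}, with entries $\rho,c$ and
$\tilde\rho,\tilde c$ respectively. Then $V=\widetilde UU^*$ satisfies
\begin{equation}\label{V}
\I\eps V_{12}'=(\rho+\tilde\rho)V_{12}+\tilde c\,V_{22}-c\,V_{11}.
\end{equation}

Suppose first that $\widetilde U-U_0=\Or(\eps^2)$, $\tilde\rho=\Or(1)$ and
$\tilde c=\Or(\eps^2)$. With $U=U_0$ we have $V=\id+\Or(\eps^2)$, and
\eqref{V} becomes $V_{12}'=-\theta'/2+\Or(\eps)$. Integration over $[0,1]$
gives $\pi\gamma/4=\Or(\eps)$. So the first bound in \eqref{Urho} can hold
with $\eps^2$ only in the trivial case $\gamma=0$.

As for the sign, the adiabatic transformation printed in \cite{BeTe1} is
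$ZU_0$. For this convention Theorem~\ref{main} holds with the unitary
$ZU_\eps$ and the coupling $-c_\eps$. Suppose it also held with the sign in
\eqref{coupling} unchanged, even with the weaker error bounds of
\cite{BeTe1}. Multiplying by $Z$, we would obtain a family $\widetilde U$
satisfying \eqref{Urho} whose coupling $\tilde c$ has the leading term
opposite to that of $c_\eps$. Take $U=U_\eps$. Then $V=\id+\Or(\eps u)$, so
$V_{12}$ vanishes at $\pm\infty$, and
\[
\Phi(t):=\frac1\eps\int_0^t(\rho_\eps+\tilde\rho)\,\D s
=\frac t\eps+\Or(\eps).
\]
We multiply \eqref{V} by $\e^{\I\Phi}$, integrate over $\R$ and substitute
$t=\sqrt\eps\,\tau$. Dominated convergence for the resonant half of the
cosine, and the Riemann--Lebesgue lemma for the other half, give
\[
0=\int_\R\e^{\I\Phi}\big(\tilde c\,V_{22}-c_\eps V_{11}\big)\,\D t
=-4\I\eps\,\e^{-1/\eps}\Big(\sin\frac{\pi\gamma}2+o(1)\Big).
\]
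This is impossible unless $\sin(\pi\gamma/2)=0$, in which case the leading
term vanishes and its sign is immaterial.

\end{document}
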